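\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}_0}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Wa}{W_{\rm atom}}
\newcommand{\yc}{y_{\rm cont}}
\newcommand{\yr}{y_{\rm ref}}
\newcommand{\fa}{f_{\rm atom}}
\newcommand{\ga}{g_{\rm atom}}
\newcommand{\De}{\nabla_\eps}
\newcommand{\av}[1]{\langle #1\rangle}

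\begin{document}
\begin{center}
\begin{Large}
Atomistic and Continuous Elastodynamics\\ in the Presence of Surface Relaxation
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.8cm]
\end{center}

\begin{abstract}
We justify Cauchy-Born elastodynamics on bounded domains, in any dimension and for long times and large deformations, when the atomistic strain differs from the continuum strain at order one near the boundary. Both clamped and free surfaces are allowed. A well-prepared atomistic solution follows the continuum solution at the optimal rate $\eps^{1/2}$ for as long as it is stable. If the mismatch at the boundary is below a threshold that does not depend on the lattice spacing $\eps$, such solutions exist on the whole time interval. The main tool is an atomistic Morrey estimate. We also extend a theorem of Braun, which excludes boundary layers, to its sharp range of exponents.
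\end{abstract}

\section{Introduction}

A vibrating crystal can be described by Newton's equations for its atoms or by the hyperbolic system of nonlinear elastodynamics. The Cauchy-Born rule links the two descriptions by postulating that the lattice is deformed affinely on small scales. Next to a surface this postulate is generally false, because the outermost atoms relax. Nevertheless one expects the continuum equations to describe the motion of the body.

Convergence of atomistic to continuum motions as the lattice spacing $\eps$ tends to zero was proved for small displacements by E and Ming \cite{EM} on the torus and by Ortner and Theil \cite{OT} on the whole space. The closest earlier result is the theorem of Braun \cite[Thm.~5.4]{B}, which builds on the static theory of Braun and Schmidt \cite{BS}. It treats bounded domains in dimensions $d\in\{2,3\}$ with prescribed boundary displacements, long times, and large deformations. The atomistic data have to agree with the continuum solution up to $O(\eps^\gamma)$ in an energy norm, where
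\[ \frac d2+\frac1{m-1}<\gamma\le 2 \]
and $m\geq 4$ measures the regularity of the problem.

This condition forces the atomistic boundary values to reproduce the normal derivative of the continuum solution. If one simply clamps the boundary atoms according to a given displacement field, the strain is wrong at order one in a layer of width $\eps$, which corresponds to $\gamma=\frac12$. A free surface has the same effect. Both \cite{B} and \cite{BS} leave these cases open, and Ericksen \cite[p.~207]{E} asked specifically for bodies that are traction-free on one part of the boundary and clamped on the rest. The rigorous work on surface relaxation that we know of is static. It concerns surface energies \cite{T} or one-dimensional chains \cite{JMOP,BLO}. The atomistic dynamics of thin bodies has been studied in the different, small strain regime of von K\'arm\'an plates \cite{BuS}.

We prove three results.
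\begin{itemize}
\item Theorem \ref{thm:range} extends Braun's theorem to all $\gamma>\frac d2$ up to $\gamma=2$, and to $\gamma=\frac d2$ for small constants, at the lowest regularity $m=4$. For hypotheses in the energy norm alone this range is sharp.
\item Theorem \ref{thm:apriori} reaches $\gamma=\frac12$ in every dimension. It allows a boundary mismatch of any size and general potentials at free surfaces. A well-prepared atomistic solution stays within $O(\eps^{1/2})$ of the continuum solution as long as it remains stable, and the Cauchy-Born rule holds pointwise away from the boundary.
\item Theorem \ref{thm:main}, our main theorem, shows that such solutions exist on the whole time interval if the continuum solution is atomistically stable, the free surfaces are stable, and the mismatch is at most $\delta_0$. The threshold $\delta_0$ depends only on microscopic constants, and not otherwise on $\eps$, the domain, or the length of the time interval.
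\end{itemize}
The rate $\eps^{1/2}$ is optimal. Some preparation of the initial data is also necessary: in three dimensions an arbitrarily small unprepared layer can produce strains of order $\eps^{-1/3}$ in the middle of the body.

The last two theorems have limits that we want to state clearly. They need more smoothness of the continuum solution than \cite{B} does, and the existence of that solution is an assumption. The clamped and the free part of the boundary must not touch. At a free surface the existence theorem needs small bond forces, so it answers Ericksen's question only in that regime.

The difficulty is that an energy error of order $\eps^{1/2}$ does not control individual bonds, and so does not keep the solution in the region where the potential is stable. However, the boundary layer is rough only in space. We therefore estimate time derivatives in the energy norm and recover spatial information from elliptic estimates, as Dafermos and Hrusa \cite{DH} did in the continuum. Morrey norms suit this purpose. A layer is bounded in them, on the lattice scale they control the supremum, and they avoid the logarithmic loss of elliptic estimates in $\ell^\infty$. Our Morrey estimate combines the classical iteration (see \cite{GM}) with the compactness method of Avellaneda and Lin \cite{AL}, which was applied to microscopically rough boundaries in \cite{KP}; see also \cite{Z}. We prepare initial data by switching on the layer slowly, an idea known as optimal balance \cite{GMO}. Theorem \ref{thm:range} rests on the relative energy method of Dafermos \cite{D}, which was used for a one-dimensional lattice in \cite{DST}.

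Section \ref{sec:models} describes the models, and Section \ref{sec:prep} discusses stability, Morrey norms and the residual. The Morrey estimate is proved in Section \ref{sec:ell} and the three theorems in Section \ref{sec:dyn}. Section \ref{sec:sharp} contains the examples on sharpness. In the appendix we verify the hypotheses at free surfaces for mass-spring models.

\section{The Models}\label{sec:models}

\subsection{The Continuum Model}
Let $d\geq2$ and let $\Omega\subset\R^d$ be open and bounded with $C^2$ boundary and outer normal $\nu$. Let $r_\Omega>0$ be a radius for which the interior and exterior ball conditions hold. We split $\partial\Omega$ into disjoint closed sets $\Gamma_D$ and $\Gamma_N$, either of which may be empty, and write $\dd,\dd_D,\dd_N$ for the distances to $\partial\Omega,\Gamma_D,\Gamma_N$. On a time interval $[0,T_0]$ we consider a solution $\yc$ of
\begin{equation}\label{eq:cont}
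\ddot y-\divo DW_{\rm CB}(\nabla y)=f\ \text{ in }\Omega,\qquad y=g\ \text{ on }\Gamma_D,\qquad DW_{\rm CB}(\nabla y)\nu=0\ \text{ on }\Gamma_N .
\end{equation}

\subsection{The Atomistic Model}
Let $\cR=-\cR\subset\Z^d\setminus\{0\}$ be a finite set that generates $\Z^d$, and put $R_0=\max\{\max_{\rho\in\cR}|\rho|,\sqrt d/4\}$. Fix $L\geq\max\{2R_0,\sqrt d\}$. Throughout, $\eps$ is small in terms of $\Omega$ and $L$. The atoms form any set $\Lambda_\eps$ with
\[ \{x\in\Omega\cap\eps\Z^d:\dd_N(x)>L\eps\}\subset\Lambda_\eps\subset\Omega\cap\eps\Z^d. \]
Atoms with $\dd_D\le2R_0\eps$ are \emph{clamped} and the others are \emph{free}. Let $\cA$ be the space of maps $\Lambda_\eps\to\R^d$ that vanish at the clamped atoms.

We call $x\in\Lambda_\eps$ \emph{inactive} if $\dd_D(x)\le R_0\eps$, a \emph{surface site} if $\dd_N(x)\le2L\eps$, and a \emph{bulk site} otherwise. The discrete gradient $Dy(x)\in\R^{d\times\cR}$ has the entries
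\[ D_\rho y(x)=\frac{y(x+\eps\rho)-y(x)}{\eps} \]
if $x$ is not inactive and $x+\eps\rho\in\Lambda_\eps$. All other entries are zero. The site potential $W_x$ is a fixed function $\Wa$ at bulk sites and zero at inactive sites. At a surface site it is an arbitrary function of the existing bonds, which may depend on $x$ and $\eps$.

We write $(v,w)=\eps^d\sum_{x\in\Lambda_\eps}v(x)\cdot w(x)$ and $\|v\|^2=(v,v)$. Newton's equations read
\begin{equation}\label{eq:atom}
(\ddot y,v)+(DW_x(Dy),Dv)=(\fa,v)\quad\text{for all }v\in\cA,\qquad y=\ga\ \text{ at clamped atoms}.
\end{equation}
For $\Gamma_N=\emptyset$ this is exactly the model of \cite{B}, and $\|Dv\|$ is the $h^1_\eps$-seminorm used there.

Near a free surface it is convenient to use a larger stencil in the norms. We let $\De v(x)$ be the collection of all quotients $(v(x')-v(x))/\eps$ with $x'\in\Lambda_\eps$ and $|x'-x|\le11L\eps$. Then $|Dv|\le|\De v|$. Boundary layers are measured with the weight
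\[ \omega(x)=\frac{\eps}{\eps+\dd(x)} . \]
It satisfies $\omega\geq(1+2L)^{-1}$ at all sites that are not bulk sites.

\subsection{The Cauchy-Born Rule}
For $F\in\R^{d\times d}$ we write $F\cR=(F\rho)_{\rho\in\cR}$ and set $W_{\rm CB}(F)=\Wa(F\cR)$. With
\[ G=\nabla\yc\,\cR,\qquad S=D\Wa(G),\qquad \partial_\rho=\rho\cdot\nabla, \]
the equations \eqref{eq:cont} give
\begin{equation}\label{eq:S}
\ddot y_{\rm cont}-f=\sum_\rho\partial_\rho S_\rho\ \text{ in }\Omega,\qquad\sum_\rho(\rho\cdot\nu)S_\rho=0\ \text{ on }\Gamma_N .
\end{equation}

\section{Preparations}\label{sec:prep}

We fix $\beta\in(0,\frac12)$ and the integers
\[ n=\lceil d/4\rceil,\qquad J=2n,\qquad K=4n,\qquad m=K+4 . \]
A potential is \emph{$M$-regular at $P$} if it is of class $C^m$ on the ball $B_{1/M}(P)$ and its derivatives of orders $1,\dots,m$ are bounded by $M\geq 1$ there. A constant is \emph{microscopic} if it depends only on $d,\cR,L,M,\beta$, and $C_0$ always denotes such a constant. Constants $C$ may also depend on $\Omega$, $T_0$, $\yc$ and on a second parameter $M_1\geq1$, but never on $\eps$.

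\subsection{Stability}
As in \cite{BS,B}, the atomistic stability constant $\lambda_{\rm atom}(P)$ is the infimum of
\[ \sum_{x}D^2\Wa(P)[Dv,Dv]\Big/\sum_x|Dv|^2 \]
over all nonzero finitely supported $v$ on the full lattice. A field $A$ of symmetric bilinear forms on $\R^{d\times\cR}$ is called \emph{$(M,r)$-stable} if
\begin{equation}\label{eq:stable}
(ADv,Dv)\geq M^{-1}\|\De v\|^2
\end{equation}
for all $v\in\cA$ that are supported in a ball of radius $r$.

\begin{lem}\label{lem:stab}
\begin{enumerate}[label=(\alph*)]
\item Let $\lambda_{\rm atom}(P)\geq1/M$. Let $v\in\cA$ vanish where $\dd_N\le3L\eps$, and assume $|A-D^2\Wa(P)|\le1/(2M)$ wherever $Dv\neq0$. Then $\|\De v\|^2\le C_0(ADv,Dv)$.
\item If $A$ is $(M,1/M_1)$-stable and $|A|\le M$, then
\[ (ADv,Dv)\geq(2M)^{-1}\|\De v\|^2-C\|v\|^2\qquad\text{for all }v\in\cA. \]
\end{enumerate}
\end{lem}
\begin{proof}
(a) Extend $v$ by zero. Its gradient on the full lattice is $Dv$, and so $(ADv,Dv)\geq\|Dv\|^2/(2M)$. Each lattice vector of length at most $11L$ is a sum of boundedly many elements of $\cR$. Hence $\|\De v\|\le C_0\|Dv\|$.

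(b) We argue as for the G\aa rding inequality \cite[Thm.~5.2]{B}. Take smooth $\zeta_j$ with $\sum\zeta_j^2=1$, supported in balls of radius $1/M_1$ with bounded overlap. By the discrete product rule, $\sum_j(AD(\zeta_jv),D(\zeta_jv))$ and $\sum_j\|\De(\zeta_jv)\|^2$ differ from $(ADv,Dv)$ and $\|\De v\|^2$, respectively, by at most $C(\|\De v\|\|v\|+\|v\|^2)$. Now use \eqref{eq:stable} for each $\zeta_jv$ and Young's inequality.
\end{proof}

\subsection{Interpolation and Morrey Norms}
For $p\in\eps\Z^d$ let $\pi p$ be a nearest atom and $\psi_p$ the multilinear hat function. We set $Iv=\sum_pv(\pi p)\psi_p$. By the interior ball condition, every point within $2L\eps$ of $\Omega$ is within $5L\eps$ of an atom. Therefore
\begin{equation}\label{eq:I}
|\nabla Iv(\xi)|+\eps^{-1}|Iv(\xi)-v(x)|\le C_0|\De v(x)|
\end{equation}
whenever $\dist(\xi,\Omega)\le L\eps$, $x\in\Lambda_\eps$ and $|x-\xi|\le5L\eps$. If $p\notin\Omega$ is near $\Gamma_D$, then $\pi p$ is clamped, since otherwise one of its lattice neighbors would be an atom closer to $p$. So for $v\in\cA$ the function $Iv$ vanishes beyond $\Gamma_D$ at distances larger than $L\eps$.

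For $x\in\Lambda_\eps$ and $r\geq\eps$ put
\[ \av{w}_{x,r}=\Big(\frac{\eps^d}{r^d}\sum_{x'\in\Lambda_\eps,\ |x'-x|\le r}|w(x')|^2\Big)^{1/2}. \]
Averaging \eqref{eq:I} over $\xi$ gives, for every constant $c\in\R^d$,
\begin{equation}\label{eq:I2}
\av{v-c}_{x,r}^2\le C_0r^{-d}\int_{\Omega\cap B_{r+5L\eps}(x)}|Iv-c|^2+C_0\eps^2\av{\De v}_{x,r}^2 .
\end{equation}
With suprema over $x\in\Lambda_\eps$ and $\eps\le r\le1$, we define
\[ \|w\|_{(\mu)}=\sup r^\mu\av{w}_{x,r},\qquad
\|w\|_*=\sup\Big(\frac r\eps\Big)^{\beta}\Big(\frac{r+\dd(x)}\eps\Big)^{\frac12-\beta}\av{w}_{x,r}. \]
The following inequalities are immediate:
\begin{equation}\label{eq:emb}
\begin{gathered}
\|w\|_\infty\le\eps^{-\beta}\|w\|_{(\beta)},\qquad |w(x)|\le\omega(x)^{\frac12-\beta}\|w\|_*,\\
\|w\|_{(\mu)}\le\|w\|\quad(\mu\geq\tfrac d2),\qquad\|w\|_{(\mu)}\le\eps^{\min\{\mu,\frac12\}}\|w\|_*\quad(\mu\geq\beta).
\end{gathered}
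\end{equation}
For $\eps\le s\le r\le r_\Omega/10$, a ball of radius $r$ contains at most $C_0r^{d-1}s\,\eps^{-d}$ atoms with $\dd\le s$. Summing over dyadic $s$ gives the first of the estimates
\begin{equation}\label{eq:omega}
\av{\omega}_{x,r}\le C_0(\eps/r)^{1/2}\quad(r\le r_\Omega/10),\qquad\|\omega\|\le C\eps^{1/2},\qquad\|\omega\|_*\le C .
\end{equation}
The others follow from it, since $\av\omega_{x,r}\le C_0\omega(x)$ for $r\le\dd(x)/2$. Note also that $\eps\le C\omega$.

\begin{lem}\label{lem:poinc}
For $\mu>0$ we have $\|v\|_{(\mu)}\le C(\|\De v\|_{(\mu+1)}+\|v\|)$, with $C$ depending also on $\mu$.
\end{lem}
\begin{proof}
Let $r_1$ be small in terms of $\Omega$ and let $10L\eps\le r\le r_1$. We apply Poincar\'e's inequality to $Iv$ after flattening the boundary. By \eqref{eq:I} and \eqref{eq:I2} there is a constant $c_r$ with
\[ \av{v-c_r}_{x,r}\le Cr\av{\De v}_{x,4r}\le Cr^{-\mu}\|\De v\|_{(\mu+1)}. \]
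As $\av1_{x,r}$ is bounded above and below, $|c_r-c_{2r}|$ obeys the same bound. For $r\geq r_1/2$ we have $|c_r|\le C(\|v\|+\|\De v\|_{(\mu+1)})$. Summing the geometric series proves the estimate for these radii. Smaller radii are compared with $10L\eps$, and larger ones are controlled by $\|v\|$.
\end{proof}

\subsection{Residual Estimates}
The next estimate is the only place where the traction condition is used.

\begin{prop}\label{prop:res}
Let $\yc\in C^m(\overline\Omega\times[0,T_0])$ solve \eqref{eq:cont} and let $\Wa$ be $M$-regular at all values of $G$. Set $\mathcal L[v]=(\ddot y_{\rm cont}-f,v)+(S,Dv)$ and $\sigma_k=\sup_{\Gamma_N}|\partial_t^kS|$, with $\sigma_k=0$ if $\Gamma_N=\emptyset$. Then for $k\le K+1$ and $v\in\cA$,
\[ |\partial_t^k\mathcal L[v]|\le(C_0\sigma_k\omega+C\eps,|\De v|)+C(\omega,|v|). \]
\end{prop}
\begin{proof}
By \eqref{eq:S}, $\mathcal L[v]=\sum_\rho(\partial_\rho S_\rho,v)+(S,Dv)$. This is linear in $S$. The fields $\partial_t^kS$ are $C^2$ in space and satisfy the boundary condition in \eqref{eq:S}, which is also preserved under multiplication by a cutoff. So we may take $k=0$ and assume that $S$ vanishes near $\Gamma_N$ or near $\Gamma_D$. In the first case, summation by parts and Taylor's formula give $|\mathcal L[v]|\le C(\eps,|v|)$.

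In the second case we extend $S$ by zero outside $\Omega$. The divergence theorem gives
\[ \sum_\rho\int_\Omega\partial_\rho S_\rho\cdot Iv+S_\rho\cdot\partial_\rho Iv=0, \]
and we compare both terms with their discrete versions.

Split $\Omega$ into the cubes of side $\eps$ centered at atoms with $\dd>L\eps$ and a remaining layer. Then \eqref{eq:I} shows that $\int_\Omega\partial_\rho S_\rho\cdot Iv$ and $(\partial_\rho S_\rho,v)$ differ by at most $C(\omega,|v|)+C(\eps,|\De v|)$.

For the second term let $S^\eps_\rho(\xi)=\int_0^1S_\rho(\xi-s\eps\rho)\,ds$. Then
\[ \int S_\rho^\eps\cdot\partial_\rho Iv=\int S_\rho\cdot\frac{Iv(\cdot+\eps\rho)-Iv}{\eps}=\sum_p\Big(\int S_\rho\psi_p\Big)\cdot\frac{v(\pi(p+\eps\rho))-v(\pi p)}{\eps}. \]
Within $2L\eps$ of $\Gamma_N$, each of $S_\rho$, $S_\rho^\eps$ and $\eps^{-d}\int S_\rho\psi_p$ is bounded by $\sigma_0+C\eps$. The last two vanish at distances larger than $L\eps$ from $\Omega$. In the rest of $\Omega$ they both equal $S_\rho+O(\eps)$, and the last quotient is $D_\rho v(p)$. By \eqref{eq:I} and the choice of the stencil of $\De$, it follows that $\int_\Omega S_\rho\cdot\partial_\rho Iv$ and $(S_\rho,D_\rho v)$ differ by at most $(C_0\sigma_0\omega+C\eps,|\De v|)$.
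\end{proof}

\section{Atomistic Elliptic Regularity}\label{sec:ell}

In this section $A$ is a field of symmetric bilinear forms with $|A|\le M$, and $u\in\cA$ satisfies
\begin{equation}\label{eq:ell}
|(ADu,Dv)|\le(F,|\De v|)+(h,|v|)\qquad\text{for all }v\in\cA
\end{equation}
with functions $F,h\geq0$. The coefficients only have to be close to a constant on average, so they may vary at order one in a boundary layer.

\begin{lem}\label{lem:decay}
There are microscopic $\theta,\eta\in(0,\frac1{16})$ with the following property. Let $x\in\Lambda_\eps$ and $\eps/\eta\le r\le\eta r_\Omega$. Assume that $A$ is $(M,r)$-stable and that $\av{A-A_0}_{x,r}\le\eta$ for a constant symmetric form with $|A_0|\le M$. Then
\[ \av{\De u}_{x,\theta r}\le\tfrac12\theta^{-\beta}\Big(\av{\De u}_{x,r}+\eta^{-1}\big(\av F_{x,r}+r\av h_{x,r}\big)\Big). \]
\end{lem}
\begin{proof}
The number $\theta$ is fixed at the end. Suppose that the claim fails with $\eta=1/j$ for all large $j$, where the domain may depend on $j$ as well. We translate and rescale to $x=0$ and $r=1$, and normalize $u$. This gives $\eps_j\to0$, $r_{\Omega_j}\to\infty$ and
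\[ \av{\De u_j}_{0,1}\le1,\qquad\av{F_j}_{0,1}+\av{h_j}_{0,1}+\av{A_j-A_{0,j}}_{0,1}\to0,\qquad\av{\De u_j}_{0,\theta}>\tfrac12\theta^{-\beta}. \]
Along a subsequence $A_{0,j}\to A_0$, and $\Omega_j$ converges locally in $C^1$ to a set $H$ with $0\in\overline H$ that is a half-space or $\R^d$. The boundary in $B_2$, if there is any, is either clamped for all $j$ or free for all $j$.

\emph{Step 1: The limit problem.} At a free boundary we extend $Iu_j|_{\Omega_j}$ by reflection in the graph of $\partial\Omega_j$. At a clamped boundary no modification is needed. By \eqref{eq:I} the gradients are bounded by $C_0$ in $L^2(B_{3/4})$. So there are constants $c_j$ such that, along a subsequence, $Iu_j-c_j\to u$ weakly in $H^1(B_{3/4})$ and strongly in $L^2(B_{3/4})$. If $\partial H$ is clamped and meets $B_{1/2}$, then $Iu_j$ vanishes on a set whose measure is bounded below. In this case we take $c_j=0$, and $u=0$ outside $H$.

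Let $\varphi\in C_c^\infty(B_{1/2}\cap H)$ in the clamped case and $\varphi\in C_c^\infty(B_{1/2})$ otherwise. For large $j$ its restriction to the atoms lies in $\cA$. We insert it into \eqref{eq:stable} and \eqref{eq:ell}. Replacing $A_j$ by $A_0$ causes an error $o(1)$. Summation by parts shows that $D_\rho u_j$ converges weakly to $\partial_\rho u$ locally in $H\cap B_{1/2}$. A strip of width $s$ along $\partial H$ contributes $O(s^{1/2})$ by the Cauchy-Schwarz inequality. Hence
\[ \int_HA_0[\nabla\varphi\,\cR,\nabla\varphi\,\cR]\geq M^{-1}\int_H|\nabla\varphi|^2,\qquad\int_HA_0[\nabla u\,\cR,\nabla\varphi\,\cR]=0 . \]
This is a coercive system with constant coefficients and a homogeneous Dirichlet or natural boundary condition on a flat boundary. Tangential difference quotients, the equation for the normal derivatives, and the Sobolev embedding give the classical estimate
\begin{equation}\label{eq:lip}
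\sup_{H\cap B_{1/4}}|\nabla u|\le C_0\|\nabla u\|_{L^2(H\cap B_{1/2})}\le C_0 .
\end{equation}

\emph{Step 2: A Caccioppoli inequality.} Put $c=0$ if $\partial H$ is clamped and meets $B_{3\theta}$, and $c=u(0)$ otherwise. By \eqref{eq:lip}, $|u-c|\le C_0\theta$ on $H\cap B_{3\theta}$. So by \eqref{eq:I2} the functions $w_j=u_j-c_j-c$ satisfy
\[ \limsup_j\av{w_j}_{0,5\theta/2}\le C_0\theta . \]
Let $\zeta\in C_c^\infty(B_{2\theta})$ with $\zeta=1$ on $B_{3\theta/2}$ and $|\nabla\zeta|\le C_0/\theta$. For large $j$ both $\zeta w_j$ and $\zeta^2w_j$ lie in $\cA$. Let $X_j$ have the entries $w_j\partial_\rho\zeta$ on the existing bonds and zero elsewhere. Up to errors that tend to zero in $\|\cdot\|$,
\[ D(\zeta w_j)=\zeta Dw_j+X_j,\qquad D(\zeta^2w_j)=\zeta^2Dw_j+2\zeta X_j . \]
Since $A_j$ is symmetric, we obtain
\[ M^{-1}\theta^d\av{\De u_j}_{0,\theta}^2\le(A_jD(\zeta w_j),D(\zeta w_j))=(A_jDu_j,D(\zeta^2w_j))+(A_jX_j,X_j)+o(1). \]
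The first term on the right tends to zero by \eqref{eq:ell}, and the second is at most $C_0\theta^d+o(1)$. Thus $\limsup_j\av{\De u_j}_{0,\theta}\le C_0$ with $C_0$ independent of $\theta$. This is a contradiction if $\theta$ is chosen with $\frac12\theta^{-\beta}>C_0$.
\end{proof}

Iterating the lemma gives the atomistic Morrey estimate.

\begin{thm}\label{thm:morrey}
Let $N\geq1/\eta$, $r_0\le\min\{1,\eta r_\Omega\}$ and $N\eps\le\theta r_0$. Let $A$ be $(M,r_0)$-stable, and let $x\in\Lambda_\eps$ be such that
\[ \av{A-A_0}_{x,r}\le\eta\qquad\text{for }N\eps\le r\le r_0, \]
with $A_0$ as above. Let $\phi>0$ be such that $r^{-\beta}\phi(r)$ is nondecreasing. Then
\[ \sup_{N\eps\le r\le1}\phi(r)\av{\De u}_{x,r}\le\frac1\eta\sup_{N\eps\le r\le1}\phi(r)\big(\av F_{x,r}+r\av h_{x,r}\big)+\frac{\phi(1)}{(\theta r_0)^{d/2}}\|\De u\|. \]
The supremum on the left can be extended to $\eps\le r\le1$ at the cost of a factor $N^{d/2}$.
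\end{thm}
\begin{proof}
Call the two suprema $\Sigma$ and $\Sigma'$. For $N\eps\le r\le\theta r_0$ we use Lemma \ref{lem:decay} at the radius $r/\theta$, together with $\phi(r)\le\theta^\beta\phi(r/\theta)$. This gives $\phi(r)\av{\De u}_{x,r}\le\frac12\Sigma+\frac1{2\eta}\Sigma'$. For $r\geq\theta r_0$ the same quantity is bounded by the last term of the claim. Since $\Sigma$ is finite, the estimate follows. For $r\le N\eps$ we use $\av{\cdot}_{x,r}\le N^{d/2}\av{\cdot}_{x,N\eps}$.
\end{proof}

\section{Atomistic Elastodynamics}\label{sec:dyn}

\subsection{Perturbations in the Energy Norm}
We begin with perturbations that are so small that the energy alone controls every bond.

\begin{prop}\label{prop:rel}
Let $z$ be a lattice deformation of class $H^2$ in time that equals $\ga$ at the clamped atoms. Assume that $W_x$ is $C^3$ on $B_{1/M_1}(Dz(x,t))$ with second and third derivatives bounded by $M_1$, that $\int_0^{T_0}\|D\dot z\|_\infty\,dt\le M_1$, and that for all $v\in\cA$ and $t\in[0,T_0]$
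\begin{gather*}
(D^2W_x(Dz)Dv,Dv)\geq M_1^{-1}\|\De v\|^2-M_1\|v\|^2,\\
(\ddot z-\fa,v)+(DW_x(Dz),Dv)=(F,Dv)+(h,v).
\end{gather*}
For $v_0,v_1\in\cA$ put
\[ \varrho=\|v_0\|+\|\De v_0\|+\|v_1\|+\|F(0)\|+\int_0^{T_0}\|\dot F\|+\|h\|\,dt . \]
There are $c,C>0$, depending only on $M_1$ and $T_0$, such that if $\varrho\le c\eps^{d/2}$, then \eqref{eq:atom} has a unique solution on $[0,T_0]$ with $y(0)=z(0)+v_0$ and $\dot y(0)=\dot z(0)+v_1$. It satisfies
\[ \|y-z\|+\|\dot y-\dot z\|+\|\De(y-z)\|\le C\varrho . \]
\end{prop}
\begin{proof}
Let $u=y-z$. By the Picard-Lindel\"of theorem, the solution exists, is unique, and can be continued as long as $\|Du\|_\infty\le\frac12M_1^{-2}$. During that time the relative energy
\[ \mathcal H=\tfrac12\|\dot u\|^2+M_1\|u\|^2+\eps^d\sum_x\big(W_x(Dz+Du)-W_x(Dz)-DW_x(Dz)[Du]\big) \]
is comparable to $\mathcal E=\|\dot u\|^2+\|u\|^2+\|\De u\|^2$, by Taylor's formula. Testing the equation with $\dot u$ gives
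\begin{align*}
\frac d{dt}\big(\mathcal H+(F,Du)\big)={}&\big(DW_x(Dz+Du)-DW_x(Dz)-D^2W_x(Dz)Du,\,D\dot z\big)\\
&+(\dot F,Du)-(h,\dot u)+2M_1(u,\dot u).
\end{align*}
The term $D\dot u$ does not occur, and the first term on the right is at most $C\|D\dot z\|_\infty\mathcal E$. Hence
\[ \mathcal E(t)\le C\varrho^2+C\varrho\sup_{s\le t}\mathcal E(s)^{1/2}+C\int_0^t(1+\|D\dot z\|_\infty)\,\mathcal E\,ds . \]
The inequalities of Young and Gr\"onwall yield $\mathcal E\le C\varrho^2$. Therefore $\|Du\|_\infty\le\eps^{-d/2}\|Du\|\le Cc$, which is less than $\frac12M_1^{-2}$ for small $c$.
\end{proof}

We now recall the setting of \cite[Thm.~5.4]{B} in its least regular case. Let $d\in\{2,3\}$, $\Gamma_N=\emptyset$, $\partial\Omega\in C^4$ and $f\in C^3(\overline\Omega\times[0,T_0])$. Let $\Wa\in C_b^5(V)$ on an open set $V$, with the symmetry $\Wa(P)=\Wa((-P_{-\rho})_\rho)$. Assume that
\[ \yc\in\bigcap_{k=0}^4C^k([0,T_0];H^{4-k}(\Omega)),\qquad G\in V\ \text{ and }\ \lambda_{\rm atom}(G)>0\ \text{ on }\overline\Omega\times[0,T_0]. \]
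Let $\yr$ be the standard mollification at scale $\eps$ of the Stein extension of $\yc$. Let $f_{\rm ref}(x)$ be $\ddot y_{\rm ref}(x)$ plus the mean of $f-\ddot y_{\rm cont}$ over the cube of side $\eps$ centered at $x$. It is shown in the proof of \cite[Thm.~5.4]{B}, using the residual estimates of \cite{BS}, that $|D\yr-G|\le C\eps$ at bulk sites and
\begin{equation}\label{eq:Bres}
|(\ddot y_{\rm ref}-f_{\rm ref},v)+(DW_x(D\yr),Dv)|\le C\eps^2\|v\|\qquad\text{for all }v\in\cA .
\end{equation}
We write $\|\cdot\|_\circ$ for the part of $\|\cdot\|$ that comes from the free atoms. For a function on the clamped atoms, $\|\cdot\|_{\rm dyn}^2$ is the minimum over all its extensions $w$ of
\[ \|w(0)\|_\circ^2+\|Dw(0)\|^2+\|\dot w(0)\|_\circ^2+\int_0^{T_0}\|Dw\|^2+\|D\dot w\|^2+\|\ddot w\|_\circ^2\,dt . \]

\begin{thm}\label{thm:range}
In this setting there are $c,C>0$ with the following property. Let $\gamma\in[\frac d2,2]$ and $C_*>0$, with $C_*\le c$ if $\gamma=\frac d2$. Let $\eps$ be sufficiently small. Assume that the initial data $h_0,h_1$ agree with $\ga(0),\dot g_{\rm atom}(0)$ at the clamped atoms and that
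\begin{multline*}
\|\ga-\yr\|_{\rm dyn}+\Big(\int_0^{T_0}\|\fa-f_{\rm ref}\|_\circ^2\,dt\Big)^{1/2}\\
+\|h_0-\yr(0)\|_\circ+\|D(h_0-\yr(0))\|+\|h_1-\dot y_{\rm ref}(0)\|_\circ\le C_*\eps^\gamma .
\end{multline*}
Then \eqref{eq:atom} has a unique solution on $[0,T_0]$ with these initial data, and
\[ \|y-\yr\|_\circ+\|\dot y-\dot y_{\rm ref}\|_\circ+\|D(y-\yr)\|\le C(C_*\eps^\gamma+\eps^2). \]
\end{thm}
\begin{proof}
Let $w$ be the minimizing extension of $\ga-\yr$ and put $z=\yr+w$. Then
\[ \sup_t\big(\|w\|_\circ+\|\dot w\|_\circ+\|Dw\|\big)\le CC_*\eps^\gamma, \]
so $\|Dw\|_\infty\le CC_*\eps^{\gamma-d/2}$ is as small as we wish. Since $G$ is uniformly continuous, Lemma \ref{lem:stab} gives the G\aa rding inequality required in Proposition \ref{prop:rel}. The embedding $H^3\subset C^1$ gives $\|D\dot y_{\rm ref}\|_\infty\le C$, and hence $\int\|D\dot z\|_\infty\le C+CC_*\eps^{\gamma-d/2}$.

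We take $F=DW_x(Dz)-DW_x(D\yr)$, for which $|F|\le C|Dw|$ and $|\dot F|\le C(|Dw|+|D\dot w|)$. By \eqref{eq:Bres} the remaining part of the residual satisfies $\|h\|\le\|\ddot w\|_\circ+\|\fa-f_{\rm ref}\|_\circ+C\eps^2$. Finally, $\|\De v\|\le C\|Dv\|$ on $\cA$. Thus $\varrho\le C(C_*\eps^\gamma+\eps^2)$, and Proposition \ref{prop:rel} applies.
\end{proof}

\subsection{Boundary Layers of Arbitrary Size}
We return to the general setting of Section \ref{sec:models}. For a time-dependent $u\in\cA$ we write $u_k=\partial_t^ku$ and
\[ \mathcal N_u(t)=\eps^{-1/2}\Big(\sum_{k=0}^{K+1}\|u_k\|+\sum_{k=0}^{K}\|\De u_k\|\Big)+\sum_{k=0}^J\|\De u_k\|_* . \]
A bound on $\mathcal N_u$ allows a spatial boundary layer of order one, but no fast oscillations in time. We show that such a bound is propagated. As we will later need negative times, we let $G$ denote a general field in the next proposition.

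\begin{prop}\label{prop:apriori}
Let $0<T-t_0\le M_1$. On $[t_0,T]$, let $G(t)\colon\overline\Omega\to\R^{d\times\cR}$ be $M_1$-Lipschitz, let $Z(t)\colon\Lambda_\eps\to\R^{d\times\cR}$, and let $\ell(t)$ be a linear functional on $\cA$. Assume that all three are $C^{K+1}$ in time and that for $k\le K+1$
\begin{equation}\label{eq:GZl}
|\partial_t^kG|\le M_1,\qquad|\partial_t^k(Z-G)|\le M_1\omega,\qquad|\partial_t^k\ell[v]|\le M_1(\omega,|\De v|+|v|).
\end{equation}
Let $u(t)\in\cA$ solve
\begin{equation}\label{eq:u}
(\ddot u,v)+(DW_x(Z+Du)-D\Wa(G),Dv)=\ell[v]\qquad\text{for all }v\in\cA .
\end{equation}
Assume that at all times $\Wa$ is $M$-regular at $G$, $W_x$ is $M$-regular at $Z+Du$, and $A=D^2W_x(Z+Du)$ is $(M,1/M_1)$-stable. If $\mathcal N_u(t_0)\le M_1$ and $\eps\le\eps_0$, then $\mathcal N_u\le C$ on $[t_0,T]$. Here $\eps_0$ and $C$ depend only on $d,\cR,L,M,\beta,M_1$ and $\Omega$.
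\end{prop}
\begin{proof}
\emph{Step 0: The differentiated equations.} For $1\le s\le m-1$ we have
\begin{equation}\label{eq:star}
|D^sW_x(Z+Du)-D^s\Wa(G)|\le C_0|Du|+C\omega .
\end{equation}
At a bulk site with $|Z+Du-G|<1/M$ this is the mean value theorem. In all other cases the left side is at most $2M$, while $|Du|+C\omega$ is bounded below by a microscopic constant.

By \eqref{eq:u}, $u$ is $C^{K+3}$ in time. For $1\le k\le K+1$ and $\ell_k=\partial_t^k\ell$ we get
\begin{equation}\label{eq:uk}
(u_{k+2},v)+(ADu_k+\Theta_k,Dv)=\ell_k[v],
\end{equation}
where $ADu_k+\Theta_k=\partial_t^k(DW_x(Z+Du)-D\Wa(G))$. We expand $\Theta_k$ by the formula of Fa\`a di Bruno. The terms without a factor $Du_j$, $j\geq1$, are estimated by \eqref{eq:GZl} and \eqref{eq:star}. This gives
\begin{equation}\label{eq:Theta}
|\Theta_k|\le C(\omega+|Du|)+C\sum\prod_i|Du_{j_i}|,
\end{equation}
where the sum runs over all nonempty tuples with $1\le j_i<k$ and $\sum_i j_i\le k$. In particular, $u_k$ satisfies \eqref{eq:ell} with
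\[ F_k=M_1\omega+|\Theta_k|,\qquad h_k=M_1\omega+|u_{k+2}|. \]
With $A_0=D^2\Wa(G(x,t))$, the estimates \eqref{eq:star} and \eqref{eq:omega} give
\[ \av{A-A_0}_{x,r}\le C_0\av{\De u}_{x,r}+C(\eps/r)^{1/2}+Cr . \]
Put $\eta_1=\eta/(3C_0)$ with this $C_0$. Fix an admissible $r_0\le1/M_1$ with $Cr_0\le\eta/3$, and let $N\geq1/\eta$ satisfy $CN^{-1/2}\le\eta/3$. We consider an interval $[t_0,T']$ on which
\begin{equation}\label{eq:boot}
\av{\De u}_{x,r}\le\eta_1\quad(x\in\Lambda_\eps,\ N\eps\le r\le1),\qquad\|Du_j\|_\infty\le B\quad(1\le j\le J).
\end{equation}
If $M_1N^{-\beta}<\eta_1$ and $B>M_1$, these inequalities are strict at $t_0$. On $[t_0,T']$, Theorem \ref{thm:morrey} applies to $A$ at every $x$. We will choose $N$, then $B$, and then $\eps_0$ so that \eqref{eq:boot} is strictly improved. Constants $C_B$ may depend on $N$ and $B$, whereas constants $C$ do not.

Since $K+1=2J+1$, each product in \eqref{eq:Theta} has at most one factor with $j_i>J$. Therefore
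\begin{equation}\label{eq:lin}
|\Theta_k|\le C_B\Big(\omega+\sum_{j<k}|Du_j|\Big)\qquad(1\le k\le K+1).
\end{equation}

\emph{Step 1: The energy.} Let $E=\sum_{k\le K+1}\|u_k\|^2+\sum_{k\le K}\|\De u_k\|^2$. Each term of $E$ other than $\|u_{K+1}\|^2$ and $\|\De u_K\|^2$ is at most $C\eps+C\int_{t_0}^tE$. By \eqref{eq:lin}, the same holds for $\|\Theta_K\|^2$ with $C_B$ in place of $C$. Testing \eqref{eq:uk} for $k=K$ with $u_{K+1}$ gives
\begin{multline*}
\frac d{dt}\Big(\tfrac12\|u_{K+1}\|^2+\tfrac12(ADu_K,Du_K)+(\Theta_K,Du_K)-\ell_K[u_K]\Big)\\
=\tfrac12(\dot ADu_K,Du_K)+(\dot\Theta_K,Du_K)-\ell_{K+1}[u_K].
\end{multline*}
We have $|\dot A|\le C_B$, $\dot\Theta_K=\Theta_{K+1}-\dot ADu_K$ and $|\ell_k[v]|\le C\eps^{1/2}(\|\De v\|+\|v\|)$. So the right side is at most $C_B(\eps+E)$. Lemma \ref{lem:stab}(b) and Young's inequality give $E\le C_B\eps+C_B\int_{t_0}^tE$. Hence $E\le C_B\eps$.

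\emph{Step 2: The inertial terms.} We claim that for $i=n,n-1,\dots,1$
\begin{equation}\label{eq:chain}
\|\De u_k\|_{(\beta+2i)}\le C_B\eps^{1/2}\qquad(0\le k\le J+2i).
\end{equation}
For $i=n$ this follows from Step 1 and \eqref{eq:emb}, because $\beta+2n\geq d/2$ and $J+2n=K$.

Suppose it holds for $i+1$, and let $\mu=\beta+2i$ and $1\le k\le J+2i$. Lemma \ref{lem:poinc} and Step 1 give $\|h_k\|_{(\mu+1)}\le C_B\eps^{1/2}$. By Theorem \ref{thm:morrey} with $\phi=r^\mu$ and by \eqref{eq:lin},
\[ \|\De u_k\|_{(\mu)}\le C_B\Big(\eps^{1/2}+\sum_{j<k}\|\De u_j\|_{(\mu)}\Big). \]
Moreover, $\|\De u(t)\|_{(\mu)}\le M_1\eps^{1/2}+\int_{t_0}^t\|\De u_1\|_{(\mu)}$. Gr\"onwall's inequality settles $k=0$ and $k=1$, and the other values follow by induction on $k$. This proves \eqref{eq:chain}.

One more application of Lemma \ref{lem:poinc} gives
\begin{equation}\label{eq:h}
\|h_k\|_{(1+\beta)}\le C_B\eps^{1/2}\qquad(1\le k\le J).
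\end{equation}

\emph{Step 3: The choice of $N$.} Let $Y(t)$ be the supremum of $(r/\eps)^\beta\av{\De u}_{x,r}$ over all $x$ and $N\eps\le r\le1$. By \eqref{eq:Theta} we have $F_1\le C(\omega+|Du|)$. We apply the first statement of Theorem \ref{thm:morrey} to $u_1$ with $\phi=(r/\eps)^\beta$. With Step 1 and \eqref{eq:h}, it bounds the corresponding supremum for $u_1$ by
\[ C(1+Y)+C_B\eps^{\frac12-\beta}. \]
For small $\eps$ the last term is at most $1$. Then $Y(t)\le M_1+C\int_{t_0}^t(1+Y)$, and so $Y\le C_1$ with a constant $C_1\geq M_1$ that depends on neither $N$ nor $B$. We fix $N$ so large that also $C_1N^{-\beta}\le\eta_1/2$. This improves the first inequality in \eqref{eq:boot}.

\emph{Step 4: The choice of $B$.} Let $Y_k=\eps^{-\beta}\|\De u_k\|_{(\beta)}$, so that $\|Du_k\|_\infty\le Y_k$. By Step 3, $Y_0\le N^{d/2}C_1$. In each product in \eqref{eq:Theta} we estimate one factor in $\|\cdot\|_{(\beta)}$ and the others in $\|\cdot\|_\infty$. Theorem \ref{thm:morrey} and \eqref{eq:h} then give
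\[ Y_k\le CN^{d/2}\Big(1+\sum_{j<k}Y_j\Big)^k+C_B\eps^{\frac12-\beta}\qquad(1\le k\le J). \]
For small $\eps$ the last term is again at most $1$. By induction, $Y_k\le C_2$ with $C_2$ independent of $B$. We fix $B=C_2+M_1$. Now \eqref{eq:boot} is strictly improved, so by continuity it holds on all of $[t_0,T]$.

\emph{Step 5: The weighted estimate.} The weight $\phi(r)=(r/\eps)^\beta((r+\dd(x))/\eps)^{\frac12-\beta}$ is admissible in Theorem \ref{thm:morrey} and satisfies $\phi(r)\le C\eps^{-1/2}r^\beta$. So \eqref{eq:lin}, \eqref{eq:h} and Step 1 yield
\[ \|\De u_k\|_*\le C_B\Big(1+\sum_{j<k}\|\De u_j\|_*\Big)\qquad(1\le k\le J). \]
As in Step 2, we conclude that $\|\De u_k\|_*\le C_B$ for $0\le k\le J$.
\end{proof}

For the next two theorems we make the following assumption.
\begin{enumerate}[label=(\Alph*)]
\item The function $\yc\in C^m(\overline\Omega\times[0,T_0])$ solves \eqref{eq:cont}, and $\Wa$ is $M$-regular at all values of $G=\nabla\yc\cR$. The atomistic data are $C^{K+1}$ in time, and for $k\le K+1$
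\[ |\partial_t^k(\ga-\yc)|\le M_1\eps,\qquad|\partial_t^k(\fa-f)|\le M_1\omega . \]
\end{enumerate}
We let $z$ be the deformation that equals $\ga$ at the clamped atoms and $\yc$ at the free atoms.

\begin{thm}\label{thm:apriori}
Assume (A). There are $\eps_0,C>0$ such that the following holds for $\eps\le\eps_0$ and $T\le T_0$. Let $y$ solve \eqref{eq:atom} on $[0,T]$ with $\mathcal N_{y-z}(0)\le M_1$. Assume that, on $[0,T]$, each $W_x$ is $M$-regular at $Dy(x,t)$ and $D^2W_x(Dy)$ is $(M,1/M_1)$-stable. Then on $[0,T]$ we have $\mathcal N_{y-z}\le C$ and
\begin{gather}
\|y-\yc\|+\|\dot y-\dot y_{\rm cont}\|+\|\De(y-\yc)\|\le C\eps^{1/2},\label{eq:C1}\\
|\De(y-\yc)(x)|\le C\Big(\frac{\eps}{\eps+\dist(x,\partial\Omega)}\Big)^{\frac12-\beta}.\label{eq:C2}
\end{gather}
\end{thm}
\begin{proof}
The function $u=y-z$ solves \eqref{eq:u} with
\begin{equation}\label{eq:Zl}
Z=Dz,\qquad\ell[v]=(\fa-f,v)-\mathcal L[v].
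\end{equation}
By (A), the time derivatives of $\De(z-\yc)$ and $D\yc-G$ up to order $K+1$ are bounded by $C\omega$. Together with Proposition \ref{prop:res} this gives \eqref{eq:GZl} with a larger $M_1$. Now apply Proposition \ref{prop:apriori} and \eqref{eq:emb}.
\end{proof}

\begin{rem}
Neither the boundary mismatch nor the surface forces have to be small here. By \eqref{eq:C2}, $Dy$ is as close to $G$ as we like at distances $\dd\geq C'\eps$ if $C'$ is large. So if the continuum solution is atomistically stable, an instability of the crystal has to start within $O(\eps)$ of the boundary.
\end{rem}

\subsection{Existence up to the Final Time}
We can now state the main theorem. All its hypotheses concern the data and the continuum solution.

\begin{thm}\label{thm:main}
There are $\delta_0,C_0>0$, depending only on $d,\cR,L,M,\beta$, such that the following holds. Let $0<\delta\le\delta_0$. Assume (A) and, for all $t\in[0,T_0]$:
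\begin{enumerate}[label=(\roman*)]
\item $\lambda_{\rm atom}(G)\geq1/M$ on $\overline\Omega$.
\item $|\ga-\yc|\le\delta\eps$ at the clamped atoms.
\item $|D\Wa(G)|\le\delta$ on $\Gamma_N$. At each surface site, $W_x$ is $M$-regular at $D\yc$ and $|DW_x(D\yc)|\le\delta$. The field $A=D^2W_x(D\yc)$ satisfies \eqref{eq:stable} for all $v\in\cA$ supported in a ball of radius $1/M_1$ with center on $\Gamma_N$.
\end{enumerate}
Then there are $\eps_0,c,C>0$, which may also depend on $\delta,M_1,\Omega,T_0,\yc$, such that for $\eps\le\eps_0$:
\begin{enumerate}[label=(\alph*)]
\item There is a solution $y^*$ of \eqref{eq:atom} on $[0,T_0]$ that satisfies \eqref{eq:C1}, \eqref{eq:C2} and
\[ \|\De(y^*-\yc)\|_\infty\le C_0\delta. \]
\item If $z$ solves \eqref{eq:atom} on some interval $[0,t_1]$ with $t_1>0$, then one can take for $y^*$ the solution with initial data $z(0),\dot z(0)$.
\item Let $v_0,v_1\in\cA$ with $\varrho=\|v_0\|+\|\De v_0\|+\|v_1\|\le c\eps^{d/2}$. Then the solution $y$ with initial data $y^*(0)+v_0$, $\dot y^*(0)+v_1$ exists on $[0,T_0]$, is unique, and satisfies
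\[ \|y-y^*\|+\|\dot y-\dot y^*\|+\|\De(y-y^*)\|\le C\varrho. \]
In particular, it satisfies \eqref{eq:C1}.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:natural}
Condition (iii) is void if $\Gamma_N=\emptyset$. The natural choice of data is $\fa=f$ and $\ga=g$, where $g\in C^m(\overline\Omega\times[0,T_0])$ is a given field with $g=\yc$ on $\Gamma_D$. These data always satisfy the bounds in (A). They satisfy (ii) for small $\eps$ if $|\partial_\nu(g-\yc)|\le\delta/(4R_0)$ on $\Gamma_D$. Part (b) covers, for example, a clamped crystal that first rests in a homogeneous state and is then set in motion by $f$ and $g$.
\end{rem}

\begin{proof}
\emph{Step 1: Stability near the continuum solution.} There are microscopic $M'\geq M$ and $\kappa_0>0$, and a radius $r_1>0$ independent of $\eps$, with the following property. Let $\kappa\le\kappa_0$, let $\eps$ be small, and let $P$ be a lattice field with $\|P-D\yc(t)\|_\infty\le3\kappa$ for some $t$. Then $W_x$ is $M'$-regular at $P(x)$, and $D^2W_x(P)$ is $(M',r_1)$-stable.

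Indeed, regularity follows from (A), (iii), and the estimate $|D\yc-G|\le C\eps$ at bulk sites. For balls close to $\Gamma_N$, stability follows from (iii) by perturbation. For the other balls it follows from (i), the uniform continuity of $G$, and Lemma \ref{lem:stab}(a). We may also assume that $\Wa$ is $M'$-regular within $\kappa_0$ of the values of $G$.

Let $\theta,\eta$ be the constants of Lemma \ref{lem:decay} for $M'$. A microscopic $\kappa\le\kappa_0$ is fixed in Step 3. We take $\delta_0$ so small that $|\De(z-\yc)|\le C_0\delta\le\kappa$.

\emph{Step 2: Switching on the layer.} With $Z$ and $\ell$ from \eqref{eq:Zl}, set
\begin{equation}\label{eq:Res}
\Res[v]=(DW_x(Z)-D\Wa(G),Dv)-\ell[v].
\end{equation}
This is the residual of $z$ in \eqref{eq:atom}. By (ii) and (iii), $|DW_x(Z)-D\Wa(G)|\le C_0\delta\omega+C\eps$ at bulk sites and at surface sites. Proposition \ref{prop:res}, with $\sigma_0\le\delta$, therefore gives
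\begin{equation}\label{eq:small}
|\Res[v]|\le(C_0\delta\omega+C\eps,|\De v|)+C(\omega,|v|).
\end{equation}
Using \eqref{eq:star} with $u=0$, we also get $|\partial_t^k\Res[v]|\le C(\omega,|\De v|+|v|)$ for $k\le K+1$.

We extend $Z$ and $G$ to an interval $[-\tau,0]$ by their Taylor polynomials of degree $K+1$ at $t=0$. We extend $\Res$ by its Taylor polynomial of the same degree, multiplied by a smooth function $\chi(t)\in[0,1]$ that vanishes near $-\tau$ and equals $1$ near $0$. We choose $\tau\le1$, independent of $\eps$, so small that on $[-\tau,0]$
\[ |Z(t)-Z(0)|+|G(t)-G(0)|\le\kappa \]
and \eqref{eq:small} still holds with larger constants $C_0$ and $C$. For $t<0$ we define $\ell$ by \eqref{eq:Res}. Then \eqref{eq:GZl} holds on $[-\tau,T_0]$ with a larger $M_1$, and \eqref{eq:u} takes the form
\begin{equation}\label{eq:u0}
(\ddot u,v)+(DW_x(Z+Du)-DW_x(Z),Dv)=-\Res[v].
\end{equation}
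Let $u$ be the solution with $u(-\tau)=\dot u(-\tau)=0$. It vanishes near $-\tau$, so $\mathcal N_u(-\tau)=0$. It can be continued as long as $\|Du\|_\infty\le\kappa$.

\emph{Step 3: The solution stays in the stable region.} Consider an interval $[-\tau,T]$ on which $\|Du\|_\infty\le\kappa$. By Step 1, Proposition \ref{prop:apriori} applies and gives $\mathcal N_u\le C$, with $C$ independent of $T$. As $J\geq2$, Lemma \ref{lem:poinc} and \eqref{eq:emb} show that $\|\ddot u\|_{(1+\beta)}\le C\eps^{1/2}$.

By \eqref{eq:u0} and \eqref{eq:small}, $u$ satisfies \eqref{eq:ell} with
\[ A=\int_0^1D^2W_x(Z+sDu)\,ds,\qquad F=C_0\delta\omega+C\eps,\qquad h=C\omega+|\ddot u|. \]
This field $A$ is $(M',r_1)$-stable by Step 1. Let $A_0=D^2\Wa(G(x,\max\{t,0\}))$. We use the mean value theorem at bulk sites and the bound $M'$ at the other sites. With \eqref{eq:omega} we find
\[ \av{A-A_0}_{x,r}\le C_0\kappa+C_0(\eps/r)^{1/2}+Cr . \]
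Fix $\kappa$ with $C_0\kappa\le\eta/3$. Then Theorem \ref{thm:morrey} applies with a \emph{microscopic} $N$ and some $r_0$ independent of $\eps$. We take $\phi=(r/\eps)^\beta$ and evaluate at $r=\eps$. By \eqref{eq:omega}, $\phi(r)\av\omega_{x,r}\le C_0+C\eps^{\frac12-\beta}$ for all $r\in[\eps,1]$. Hence
\[ \|\De u\|_\infty\le C_0\delta+C\eps^{\frac12-\beta}. \]
For a microscopic $\delta_0$ and small $\eps$, this is at most $2C_0\delta\le\kappa/2$. By continuity, $u$ exists and obeys these bounds up to $T_0$.

\emph{Step 4: Conclusion.} On $[0,T_0]$ the function $y^*=z+u$ solves \eqref{eq:atom}, and (a) follows from the bounds on $\mathcal N_u$ and $\|\De u\|_\infty$. In the situation of (b), the Taylor polynomial of $\Res$ vanishes, so $u=0$ on $[-\tau,0]$. For (c) we apply Proposition \ref{prop:rel} to $y^*$ with $F=0$ and $h=0$. Its hypotheses follow from Step 1, Lemma \ref{lem:stab}(b), and the bound $\|D\dot y^*\|_\infty\le C$, which is a consequence of $\mathcal N_u\le C$.
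\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{prop}
\begin{enumerate}[label=(\alph*)]
\item If $V$ is bounded, then Theorem \ref{thm:range} fails for $\gamma=\frac d2$ and large $C_*$, and hence for all $\gamma<\frac d2$.
\item Let $\ga=g$ as in Remark \ref{rem:natural}, and assume $\partial_\nu(g-\yc)(\xi_0,t)\neq0$ for some $\xi_0\in\Gamma_D$. Then there is $c>0$ such that, for small $\eps$, every deformation with these boundary values satisfies $\|D(y-\yc)(t)\|\geq c\eps^{1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Take all data from $\yr$ and $f_{\rm ref}$, but add $ae_1$ to the initial velocity of one atom $x$ far from the boundary. This perturbation has norm $a\eps^{d/2}$. As long as $Dy\in V$, the accelerations of the free atoms are at most $C/\eps$. If this lasted until $t=\eps$, we would have $|Dy(x,\eps)|\geq a-C$. For large $a$ this is incompatible with $Dy\in V$.

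(b) Choose $\rho\in\cR$ with $\rho\cdot\nu(\xi_0)>0$. If $x$ is an atom near $\xi_0$ with $R_0\eps<\dd(x)\le2R_0\eps$, then $x$ and $x+\eps\rho$ are both clamped. So $|D_\rho(y-\yc)(x)|=|D_\rho(g-\yc)(x)|\geq c$. Since $R_0\geq1$, every lattice line that crosses the boundary transversally near $\xi_0$ contains such an atom. Thus there are at least $c\eps^{1-d}$ of them.
\end{proof}

It is natural to ask whether one can always start Theorem \ref{thm:main} from the unrelaxed data $z(0),\dot z(0)$. The answer is no, even for a harmonic crystal, because the layer emits a wave that can focus.

\begin{prop}\label{prop:focus}
Let $\Omega=B_1\subset\R^3$, $\Gamma_N=\emptyset$, $\cR=\{\pm e_1,\pm e_2,\pm e_3\}$ and $\Wa(P)=\frac14|P|^2$. Let $\yc(x,t)=x$, $\fa=0$ and $\ga=x+\delta\eps e_1$ with $\delta>0$. Let $y$ be the solution with $y(0)=z(0)$ and $\dot y(0)=0$. There are $c,C>0$ such that for small $\eps$
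\[ \max\big\{|D(y-\yc)(x,t)|:|x|\le C\eps^{2/3},\ 0\le t\le1\big\}\geq c\,\delta\,\eps^{-1/3}. \]
\end{prop}
\begin{proof}
Write $y=x+\delta\eps Ue_1$ and put $U=0$ for $t<0$. At the free atoms $\ddot U=\Delta_\eps U$, where $\Delta_\eps$ is the standard discrete Laplacian. At the clamped atoms $U=1$ for $t\geq0$.

Let $\Psi$ be smooth and nondecreasing, with $\Psi=0$ on $(-\infty,0]$ and $\Psi=1$ on $[1,\infty)$. Let $s=a\eps^{2/3}$ with a large constant $a$, and let $U_s$ be the convolution in time of $U$ with $s^{-1}\Psi'(\cdot/s)$. Then $U_s$ solves the same equation with zero initial data and boundary value $\Psi(t/s)$. We compare it with
\[ \Phi(x,t)=\frac1{|x|}\Psi\Big(\frac{t-1+|x|}s\Big),\qquad t\le1 . \]
This is a smooth solution of the wave equation with zero initial data in $B_1$, and it equals $\Psi(t/s)$ on $\partial B_1$.

On the shell $1-t\le|x|\le1-t+s$ we have $|\nabla^4\Phi|\le Cs^{-4}(s+|x|)^{-1}$, where near the origin we use that $\Psi$ is flat at $0$. Inside the shell $\Phi=0$, and outside it $\Phi=1/|x|$. Therefore
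\[ \|(\Delta_\eps-\Delta)\Phi\|_\circ\le C\eps^2s^{-7/2}. \]
Let $b=\Psi(t/s)-\Phi$ at the clamped atoms and $b=0$ at the free atoms. Then $|b|\le C\eps/s$ and $|\dot b|\le C\eps/s^2$, and $\dot b=0$ for $t>2s$. There are $O(\eps^{-2})$ clamped atoms, so
\[ \sup_t\|Db\|+\int_0^1\|D\dot b\|\,dt\le C\eps^{1/2}s^{-1}. \]
The function $w=U_s-\Phi-b$ vanishes at the clamped atoms, has zero initial data, and solves
\[ (\ddot w,v)+\tfrac12(Dw,Dv)=-\tfrac12(Db,Dv)+((\Delta_\eps-\Delta)\Phi,v). \]
The energy estimate in the proof of Proposition \ref{prop:rel} needs no smallness for this linear equation. It gives
\[ \|D(U_s-\Phi)(1)\|\le C\big(\eps^{1/2}s^{-1}+\eps^2s^{-7/2}\big)=Cs^{-1/2}\big((\eps/s)^{1/2}+a^{-3}\big). \]
On the other hand, $\Phi(x,1)=\Psi(|x|/s)/|x|$. By scaling, $\av{D\Phi(1)}_{0,s}\geq c_1s^{-2}$ for small $\eps$, with $c_1>0$ independent of $a$. Since $\av{\cdot}_{0,s}\le s^{-3/2}\|\cdot\|$, we get $\av{DU_s(1)}_{0,s}\geq\frac12c_1s^{-2}$ if $a$ is large and $\eps$ is small.

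Finally, $DU_s(1)$ is an average of $DU(t)$ over $t\in[1-s,1]$. So $|DU(x,t)|\geq cs^{-2}$ for some such $t$ and some $|x|\le s$. Multiplying by $\delta\eps$ proves the claim.
\end{proof}

If a potential agrees with this one only on a bounded neighborhood of $(\rho)_{\rho\in\cR}$, the unprepared solution therefore leaves that neighborhood for small $\eps$, however small $\delta$ is. We do not claim that the exponent $\frac12-\beta$ in \eqref{eq:C2} is optimal.

\appendix
\section{Free Surfaces in Mass-Spring Models}

We check hypothesis (iii) of Theorem \ref{thm:main} for frame indifferent pair interactions. Let $\cR\supset\cR_1=\{-1,0,1\}^d\setminus\{0\}$ and
\[ W_x(P)=\frac12\sum_\rho\varphi_\rho(|P_\rho|),\qquad\varphi_\rho=\varphi_{-\rho}, \]
where the sum runs over the bonds that exist at $x$. A \emph{cell} is a closed cube $p+[0,\eps]^d\subset\Omega$ with $p\in\eps\Z^d$. Near $\Gamma_N$ we take as atoms the vertices of all cells. The following discrete Korn inequality uses the cellwise rigidity argument familiar from \cite{S}.

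\begin{lem}\label{lem:korn}
There is $r_1>0$, depending on $\Omega$, such that for small $\eps$ and all $v$ supported in a ball $B_{r_1}(\xi_0)$ with $\xi_0\in\Gamma_N$,
\[ \|\De v\|^2\le C_0\sum_{\rho\in\cR_1}\|\rho\cdot D_\rho v\|^2 . \]
\end{lem}
\begin{proof}
For a cell $Q$, let $e_Q^2$ be the sum of $(\rho\cdot D_\rho v)^2$ over the bonds between its vertices. Let $a_Q$ be the least squares approximation of $v$ on these vertices by an affine map with skew gradient. The complete graph on the vertices of a cube is infinitesimally rigid, so $|v-a_Q|\le C_0\eps e_Q$ at the vertices. An affine map with skew gradient is determined by its values on a face. Hence, if $Q$ and $Q'$ share a face,
\[ \eps^{-1}|a_Q-a_{Q'}|+|\nabla a_Q-\nabla a_{Q'}|\le C_0(e_Q+e_{Q'})\qquad\text{on }Q. \]

Near $\xi_0$, one of the directions $\pm e_i$ has scalar product at most $-1/(2\sqrt d)$ with $\nu$. Translating a cell in this direction produces cells and moves it away from the boundary at a fixed rate. So any two cells at distance at most $100L\eps$ are joined by a chain of at most $C_0$ cells in which consecutive cells share a face. To see this, translate both into the interior, where all cubes are cells.

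Let $Q(p)$ be a cell nearest to $p$ and set $w=\sum_p\psi_pa_{Q(p)}$. For $\xi\in\Omega$, let $e(\xi)$ be the sum of $e_Q$ over all cells within $C_0\eps$ of $\xi$, with $C_0$ large enough to include the chains. Then $|\nabla w(\xi)-\nabla a_Q|\le C_0e(\xi)$ for every cell $Q$ nearest to $\xi$. It follows that $|\sym\nabla w|\le C_0e$ in $\Omega$. It also follows that
\[ |\De v(x)|\le C_0(|\nabla w(\xi)|+e(\xi)) \]
whenever $\xi$ lies in a cell with vertex $x$.

The function $w$ is supported in $B_{2r_1}(\xi_0)$. For small $r_1$ the boundary can be flattened there by a map that is $C^1$-close to a rigid motion. So Korn's inequality on a half-space gives $\|\nabla w\|_{L^2(\Omega)}\le C_0\|\sym\nabla w\|_{L^2(\Omega)}$. Since $\|e\|_{L^2(\Omega)}^2\le C_0\eps^d\sum_Qe_Q^2$, the claim follows.
\end{proof}

\begin{prop}
Let each $\varphi_\rho$ be $M$-regular at $|\rho|$. Assume that $\varphi_\rho''(|\rho|)\geq1/M$ for $\rho\in\cR_1$, and that
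\[ |\varphi_\rho'(|\rho|)|\le\delta,\quad\varphi_\rho''(|\rho|)\geq-\delta\quad(\rho\in\cR),\qquad\dist(\nabla\yc,SO(d))\le\delta\quad\text{on }\Gamma_N\times[0,T_0]. \]
If $\delta$ is below a microscopic constant and $\eps$ is small, then hypothesis (iii) of Theorem \ref{thm:main} holds for a suitable $M_1$, with $M$ replaced by a microscopic constant and $\delta$ replaced by $C_0\delta$.
\end{prop}
\begin{proof}
Let $\xi_0\in\Gamma_N$ and let $O\in SO(d)$ be closest to $\nabla\yc(\xi_0,t)$. In a ball around $\xi_0$ whose radius is independent of $\eps$, every existing bond satisfies $|D_\rho\yc-O\rho|\le C_0\delta$. This gives the regularity of $W_x$ and the bounds on the forces. Differentiating twice, we find
\[ D^2W_x(D\yc)[Dv,Dv]\geq\frac1{2dM}\sum_{\rho\in\cR_1}(\rho\cdot O^TD_\rho v)^2-C_0\delta|Dv|^2 . \]
Now apply Lemma \ref{lem:korn} to $O^Tv$.
\end{proof}

This covers the model of Friesecke and Theil \cite{FT} with a small mismatch between the rest lengths of its springs. Rotations at the free surface may be arbitrary, and away from it the strain is restricted only by atomistic stability.

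\end{document}
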